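\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\dist}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{What is the worst attack on a small world?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much an adversary who sees a random graph on $n$ vertices can lengthen its distances by deleting vertices. We show that deleting the hubs can hardly be improved upon. Let $s$ be smaller than $m$ by a factor polynomial in $L$ and $\log n$. Then, simultaneously for all sets $S$ of $s$ vertices, only a vanishing fraction of pairs are within distance $L$ after the deletion of the $m$ main hubs and farther apart after the deletion of $S$. This holds for the configuration model and the uniform simple graph with \emph{every} degree sequence, for inhomogeneous random graphs with monotone edge probabilities, and for preferential attachment graphs. In ultra-small worlds the loss in the budget disappears: for almost all polynomial budgets, deleting the hubs is optimal for almost all pairs at once.

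For the configuration model with power-law exponent $\tau\in(2,3)$ we also determine the worst-case typical distance for every sublinear budget $n/K$. It is asymptotic to
\[
\frac{2\log\log K}{|\log(\tau-2)|}+\frac{a}{3-\tau}\,\frac{\log n}{\log K},
\]
where $a=\tau-1$ if vertices are deleted and $a=2(\tau-2)$ if edges are deleted. For edges, this value of $a$ is twice the one achieved by isolating the hubs.
\end{abstract}
\maketitle

\section{Introduction and results}

Hubs are the accepted explanation for the short distances in complex networks. In random graphs with power-law exponent $\tau\in(2,3)$, two typical vertices are at distance of order $\log\log n$, and short paths between them climb to vertices of very large degree \cite{CL,RN,HHZ}. Albert, Jeong and Barab\'asi \cite{AJB} observed that this comes at a price. Distances barely react to random failures, but they grow quickly when the vertices of largest degree are deleted. We call this the \emph{hub attack}.

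Van der Hofstad and Komj\'athy \cite{HK} quantified its effect in the configuration model. When all vertices of degree above $n^{\beta_n}$ are deleted, and $\beta_n(\log n)^\gamma\to\infty$ for some $\gamma<1$, the typical distance is
\begin{equation}\label{eq:HK}
\frac{2\log\log (n^{\beta_n})}{|\log(\tau-2)|}+\frac1{(3-\tau)\beta_n}
\end{equation}
up to tight fluctuations.

Formula \eqref{eq:HK} describes one attack, whereas the vulnerability of a network is decided by the worst one. A large literature designs strategies to beat the hub attack, using betweenness, adaptive re-ranking, spectral methods or message passing \cite{HKYH,MM,BDSZ}. On a general graph, finding the attack that lengthens a distance most is NP-hard even for a single pair \cite{KBB}. The probabilistic difficulty is also clear. The hub attack leaves a random graph of the original kind, but an adversary who has seen the graph chooses among $\binom ns$ subgraphs and leaves one whose law is unknown.

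In this paper we compare the hub attack with all other attacks at once. Informally, the main result is the following.

\begin{theorem*}
In each of the standard random graph models, and without any assumption on the degrees, no attack on $m/\mathrm{polylog}(n)$ vertices does more harm than the hub attack on $m$ vertices, as long as the latter leaves distances polylogarithmic. The comparison holds pair by pair, for all but a vanishing fraction of the pairs, and with no error in the distance.
\end{theorem*}

The precise statement is Theorem \ref{thm:main}. Corollary \ref{cor:exact} removes the polylogarithmic loss in ultra-small worlds. Theorem \ref{thm:power} gives the worst-case version of \eqref{eq:HK}, for vertices and for edges.

\emph{Earlier work.} The closest results concern attacks that are fixed in advance. Besides \cite{HK}, Norros and Reittu \cite{NR} bound distances after the hub attack in a rank-one model, and Eckhoff and M\"orters \cite{EM} study a preferential attachment network after deleting its oldest vertices. Results on malicious or adversarial deletions \cite{BR,FFV}, and on attacks based on local centrality measures \cite{PH}, concern the giant component. Expansion arguments in the tradition of \cite{AC} control distances after arbitrary deletions, but only up to constant factors. For arbitrary degree sequences, even the bounds on the diameter of the intact graph are recent \cite{ABC,ABRY}. We know of no earlier theorem that compares the effect of the hub attack on distances with that of an arbitrary attack.

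\subsection{The models and the main results}

\subsubsection{Setting and assumptions}
Our graphs $G$ have vertex set $[n]=\{1,\dots,n\}$, with $n\ge2$. The vertices are labelled so that the hubs come first. We consider four models.

\begin{itemize}
\item[(CM)] The \emph{configuration model}. Fix degrees $d_1\ge\dots\ge d_n$ with even sum $\ell$. Vertex $v$ has $d_v$ half-edges, and the half-edges are paired uniformly at random.
\item[(U)] The \emph{uniform simple graph} with an arbitrary graphical degree sequence $d_1\ge\dots\ge d_n$.
\item[(IRG)] A \emph{monotone inhomogeneous random graph}. Edges $xy$ are present independently with probabilities $p_{xy}$, where $p_{xy}\ge p_{xv}$ whenever $y<v$ and $x\notin\{y,v\}$.
\item[(PA)] The \emph{preferential attachment graph} with parameters $q\ge2$ and $\delta>-q$. Vertices $1$ and $2$ are joined by $q$ edges. Each later vertex sends $q$ edges, one after another, to earlier vertices. Each target is chosen with probability proportional to its current degree plus $\delta$.
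\end{itemize}

For $S\subseteq[n]$, let $G-S$ be $G$ with all edges meeting $S$ removed, and let $\dist_{G-S}$ be its graph distance. The \emph{hub attack of size $m$} is the set $S=[m]$. It consists of the vertices of largest degree in (CM) and (U), of largest expected degree in (IRG), and of the oldest vertices in (PA). We measure the advantage of an attack $S$ over the hub attack by
\[
\rho_{m,L}(S)=\frac1{n^2}\,\#\bigl\{(u,w):\ \dist_{G-[m]}(u,w)\le L,\ \ \dist_{G-S}(u,w)>\dist_{G-[m]}(u,w)\bigr\}.
\]
We write $\rho_m(S)$ for the same quantity without the restriction $\dist_{G-[m]}(u,w)\le L$.

\subsubsection{Arbitrary attacks versus the hub attack}

\begin{theorem}[Near-optimality of the hub attack]\label{thm:main}
In each of the four models, for all positive integers $L$, $s$ and $m\le n$,
\[
\Ev\Bigl[\max_{|S|\le s}\rho_{m,L}(S)^2\Bigr]\le C\,L^9(\log n)^3\,\frac sm .
\]
The constant $C$ is absolute in {\rm(CM)}, {\rm(U)} and {\rm(IRG)}. In {\rm(PA)} it depends only on $q$ and $\delta$.
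\end{theorem}

The maximum is inside the expectation, so the adversary knows the whole graph and has unlimited computing power. The bound is not asymptotic. In the first three models it requires no sparsity, no tail condition and no convergence of the degrees.

When distances are much smaller than $\log n$, the two attacks can be given the same budget.

\begin{corollary}[Exact optimality in ultra-small worlds]\label{cor:exact}
Consider a sequence of graphs from one of the four models, with $q,\delta$ fixed in {\rm(PA)}. Let $u,w$ be independent uniform vertices. Suppose that integers $m_*=m_*(n)\le n$ and $L=L(n)\ge1$ satisfy
\[
\Pv\bigl(\dist_{G-[m_*]}(u,w)>L\bigr)\to0,\qquad L\log\log n=o(\log m_*).
\]
Then, with $m(t)=\lfloor m_*^t\rfloor$,
\[
\int_0^1\Ev\Bigl[\max_{|S|\le m(t)}\rho_{m(t)}(S)\Bigr]\,dt\to0 .
\]
\end{corollary}

Thus, for almost all budgets on the logarithmic scale, no attack of the same size as the hub attack gains even a single step on a positive fraction of the pairs.

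\subsubsection{Worst-case distances for power laws}
We now specialise to (CM) and allow edge attacks as well.

\begin{assumption}[Power-law degrees]\label{ass}
All degrees are at least $3$. There are constants $\tau\in(2,3)$ and $c_1,c_2,\beta>0$ such that $\#\{v:d_v\ge x\}$ is at most $c_2nx^{1-\tau}$ for all $x\ge1$, and at least $c_1nx^{1-\tau}$ for $1\le x\le n^\beta$.
\end{assumption}

\begin{theorem}[Worst-case typical distances]\label{thm:power}
Consider {\rm(CM)} under Assumption \ref{ass}, and let $K=K_n\to\infty$ with $K\le n$. Put $a=\tau-1$ for attacks that delete vertices and $a=2(\tau-2)$ for attacks that delete edges. Define
\[
\Lambda_n=\frac{2\log\log K}{|\log(\tau-2)|}+\frac{a}{3-\tau}\,\frac{\log n}{\log K},
\qquad
r_n=1+\frac{\log n\,\log\log K}{(\log K)^2}.
\]
For every $\ve>0$ there is $C_\ve$ such that, for large $n$, the following hold with probability at least $1-\ve$.
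\begin{enumerate}
\item[(a)] After every attack of size at most $n/K$, at least $(1-\ve)n^2$ ordered pairs are at distance at most $\Lambda_n+C_\ve r_n$.
\item[(b)] Delete the $\lfloor n/K\rfloor$ vertices of largest degree or, in the edge case, the $\lfloor n/K\rfloor$ edges $xy$ with the largest products $d_xd_y$. Then at least $(1-\ve)n^2$ ordered pairs are at distance at least $\Lambda_n-C_\ve r_n$.
\end{enumerate}
\end{theorem}

We always have $r_n=o(\Lambda_n)$, and $r_n$ is bounded when $(\log K)^2\ge\log n\log\log n$. In particular, typical distances stay of order $\log\log n$ under \emph{all} attacks of size $n/K$ if and only if $\log K$ is at least of order $\log n/\log\log n$. In the range covered by \cite{HK}, the vertex case of (b) is essentially \eqref{eq:HK}, with a weaker error term. Part (a) and the edge case are the new statements.

\subsection{Examples}

\begin{example}[Independent and truncated degrees]
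Let the degrees be i.i.d.\ copies of $D\ge3$, with $\Pv(D\ge x)\asymp x^{1-\tau}$ and $\tau\in(2,3)$, possibly truncated at a power of $n$. Assumption \ref{ass} then holds with probability arbitrarily close to one, for suitable constants. By Theorem \ref{thm:power}, Corollary \ref{cor:exact} applies with $m_*=\lfloor n^{1-\ve}\rfloor$ and $L=\lceil(\log\log n)^2\rceil$. Hence the hub attack of size $n^t$ is optimal, pair by pair, for all $t\in(0,1)$ outside an $n$-dependent set of vanishing measure.
\end{example}

\begin{example}[Inhomogeneous graphs]
The Chung--Lu, Norros--Reittu and generalised random graphs are of type (IRG) for every choice of weights, once the weights are sorted. So is the graph with $p_{xy}=\min\{1,c\,(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}\}$, where $\gamma\in(0,1)$.
\end{example}

\begin{example}[Some loss is unavoidable]
In a random cubic graph, deleting the first $0.3n$ vertices leaves a giant component with logarithmic distances. An adversary can destroy all cycles with $n/4+O(1)$ deletions \cite{BWZ}, and then cut the remaining forest into bounded pieces with $0.05n-O(1)$ more. So the conclusion of Corollary \ref{cor:exact} does not hold for every budget in every model.
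\end{example}

\subsection{Discussion and open questions}

\subsubsection*{Heuristic explanation of Theorem \ref{thm:power}}
The vertices with degree of order $k$ form a shell with about $nk^{1-\tau}$ vertices and $nk^{-2(\tau-2)}$ internal edges. Its average internal degree is $k^{3-\tau}$. An attack of size $n/K$ can therefore damage the shell seriously only if $k$ is at least of order $K^{1/a}$. A path climbs to the highest surviving shell in $\log\log k/|\log(\tau-2)|$ steps, crosses it in $\log n/\log k^{3-\tau}$ steps, and descends.

Isolating all vertices of degree at least $k$ costs $nk^{-(\tau-2)}$ edges, which corresponds to $a=\tau-2$. This is wasteful, because most edges at a hub lead to vertices of small degree. Ranking edges by the product of their degrees, a rule proposed in \cite{HKYH}, doubles $a$. Theorem \ref{thm:power} shows that no rule does better to leading order.

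\subsubsection*{Open questions}
We have not optimised the factor $L^9(\log n)^3$, and we do not know the smallest possible loss. Theorem \ref{thm:main} gives no information on attacks of size $n/\mathrm{polylog}(n)$ or more. Theorem \ref{thm:power} covers all sublinear sizes, but only for power laws, and neither result identifies the optimal attack of linear size. It would also be interesting to find an analogue of Theorem \ref{thm:main} that is sharp for edge attacks.

\subsubsection*{Notation}
We write $x\sim y$ if $x\ne y$ and some edge joins them. We let $\Gamma(v)$ be the set of neighbours of $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. The \emph{volume} of a vertex set is the sum of its degrees. The constants $c,C>0$ may change from line to line, and `whp' means with probability tending to one.

\subsection{Overview of the proof}
The proof of Theorem \ref{thm:main} does not compute any distance. We define a randomised route between two uniform vertices. With probability at least $1/e$ it is no longer than their distance after the hub attack, provided that this distance is at most $L$. If a small set $S$ met such routes often, then two independent routes would often meet each other.

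In Section \ref{s:routes} we show that they rarely do. When two routes meet, we divert the second through one of many vertices of higher rank, and leave the first unchanged. The diversion can be undone in few ways, because both of its locations can be read off from the two routes. The only input about the model is Lemma \ref{lem:move}, which says that moving an edge to a vertex of higher rank does not make a graph much less likely. For (CM) and (U) this is an instance of the switching method \cite{McK,JPRR}. Section \ref{s:main} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:exact}.

Theorem \ref{thm:power} is proved independently in Section \ref{s:power}. We use shells of vertices with similar degrees, as in \cite{RN,HK}, and we establish their connectivity for all subsets simultaneously.

\section{Moving an edge to a hub}\label{s:move}

Here and in Section \ref{s:routes}, $G$ carries the labels of its construction. In (CM) it is a pairing of half-edges, and in (PA) it is the list of the targets of all edges.

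\subsection{Strong vertices}
For (PA) we use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}; see \cite[Chapter 5]{vdH} for all $\delta>-q$. Let $\psi_1=1$, and let
\[
\psi_v\sim\mathrm{Beta}\bigl(q+\delta,\ (2v-3)q+(v-1)\delta\bigr),\qquad 2\le v\le n,
\]
be independent. Put $\Phi_v=\prod_{i=v+1}^n(1-\psi_i)$ and $\varphi_v=\psi_v\Phi_v$. The representation says that, given $(\psi_v)$, the targets of all edges are independent, and each edge sent by $x$ goes to $v<x$ with probability $\varphi_v/\Phi_{x-1}$.

In (PA), call $y$ \emph{strong} if $\varphi_v\le\kappa\varphi_y$ for all $v>y$. Here $\kappa=C_1\log n\ge1$ for a large constant $C_1=C_1(q,\delta)$. In the other three models, all vertices are strong and $\kappa=1$.

\begin{lemma}[Many vertices are strong]\label{lem:strong}
Let $h\ge(\log n)^2$ be an integer. With probability $1-O(1/h)$, at least half of the vertices are strong in each interval $((j-1)h,jh]$ contained in $[n]$ with $1\le j\le\lceil\log_2n\rceil$.
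\end{lemma}

\begin{proof}
Only (PA) needs a proof. The variables $-\log(1-\psi_v)$, $v\ge2$, are independent, with mean $\chi/v+O(v^{-2})$ and variance $O(v^{-2})$, where $\chi=(q+\delta)/(2q+\delta)<1$. By Kolmogorov's maximal inequality, with probability $1-O(1/h)$ we have $\Phi_v/\Phi_y\le Cv/y$ for all $v>y>h/10$.

The variables $v\psi_v$ have uniformly exponential tails and converge in law to a Gamma variable. Hence $\psi_v\le C(\log n)/v$ for all $v$ with probability $1-O(1/n)$. Also, there is $c>0$ with $\Pv(\psi_y\ge c/y)\ge0.9$ for all $y$.

On the two events above, every $y>h/10$ with $\psi_y\ge c/y$ is strong if $C_1$ is large. By Chernoff's bound, each interval contains at least $h/2$ such vertices, except with probability $e^{-ch}$. A union bound finishes the proof.
\end{proof}

\subsection{The move}
Until the end of Section \ref{s:routes}, probabilities in (PA) are conditional on $(\psi_v)$ unless stated otherwise. All our probability spaces are then finite. A sub-probability kernel $M$ is called \emph{$b$-bounded} if
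\[
\sum_\xi\Pv(\xi)M(\xi,\xi')\le b\,\Pv(\xi')\qquad\text{for all }\xi'.
\]
A kernel is zero wherever we do not define it. Composing kernels multiplies their bounds.

\begin{lemma}[Moving an edge]\label{lem:move}
Let $y$ be strong, $v>y$ and $x\notin\{v,y\}$. There is a $\kappa$-bounded kernel $M_{x,v,y}$, defined on the graphs with $x\sim v$ and $x\not\sim y$, with the following properties.
\begin{enumerate}
\item[(i)] After the move, $x\sim y$. At most one other pair has become adjacent, and that pair contains $v$.
\item[(ii)] Every pair that has ceased to be adjacent contains $x$ or $y$.
\item[(iii)] Specify at most one neighbour $t\ne v$ of $x$ and at most one neighbour $t'$ of $y$. With probability at least $1/2$, the specified adjacencies $xt$ and $yt'$ all survive. There are two possible exceptions, both requiring that $t'$ is specified: in {\rm(CM)} when $d_v=1$, and in {\rm(U)} when $t'\notin\Gamma[v]$ and $\Gamma(v)\setminus\Gamma[y]=\{x\}$.
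\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Model {\rm(IRG)}.} Delete $xv$ and add $xy$. This map is injective, and $p_{xv}(1-p_{xy})\le p_{xy}(1-p_{xv})$.

\emph{Model {\rm(CM)}.} Take the first edge joining $x$ and $v$, in a fixed order, and take a uniform half-edge at $y$. Exchange the partners of this half-edge and of the half-edge at $v$ on that edge. The new pairing has exactly one edge $xy$, so a preimage is determined by a half-edge at $v$. There are thus at most $d_v\le d_y$ preimages, each with transition probability $1/d_y$. A given edge at $y$ is broken with probability at most $1/d_y$ if it is not a loop. This is at most $1/2$ when $d_v\ge2$.

\emph{Model {\rm(U)}.} Let $p=|\Gamma(y)\setminus\Gamma[v]|$ and $p'=|\Gamma(v)\setminus\Gamma[y]|$. Then $p-p'=d_y-d_v\ge0$ and $p'\ge1$. Choose $b$ uniformly from $\Gamma(y)\setminus\Gamma[v]$, and replace $xv,yb$ by $xy,vb$. The result is simple and has the same values of $p$ and $p'$. It has at most $p'$ preimages, each with transition probability $1/p$. The edge $yt'$ survives if $t'\in\Gamma[v]$, and it survives with probability at least $1/2$ if $p'\ge2$.

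\emph{Model {\rm(PA)}.} Let $e$ be the first edge joining $x$ and $v$. If $x>v$, redirect $e$ to $y$. This map is injective, and the old graph is $\varphi_v/\varphi_y\le\kappa$ times as likely as the new one.

If $x<v$, then $e$ is sent by $v$. Resample its target, and redirect to $x\wedge y$ a uniformly chosen one of the $q$ edges sent by $x\vee y$. In the new graph the redirected edge is the only edge $xy$. Summing over its old target and over the $q$ possibilities for $e$, the kernel is bounded by
\[
q\cdot\frac1q\cdot\frac{\varphi_x/\Phi_{v-1}}{\varphi_{x\wedge y}/\Phi_{(x\vee y)-1}}\le\frac{\varphi_x}{\varphi_{x\wedge y}}\le\kappa .
\]
Only one of the two specified adjacencies is at risk, and it is broken with probability at most $1/q\le1/2$.

In all four models, (i) and (ii) are clear from the construction.
\end{proof}

\section{Two routes rarely meet}\label{s:routes}

Theorem \ref{thm:main} is trivial if $m\le C_0L^9(\log n)^3$, for any fixed $C_0$. We may therefore assume that
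\[
J=\lceil\log_2n\rceil\quad\text{and}\quad h=\lfloor m/J\rfloor\quad\text{satisfy}\quad h\ge\max\{8(L+1),(\log n)^2\}.
\]

\subsection{Randomised routes}
Split $[n]$ into the blocks $I_j=((j-1)h,jh]$ for $1\le j\le J$, and $I_{J+1}=(Jh,n]$. Put
\[
\theta_v=2^{j-J-1}\quad(v\in I_j),\qquad\eta=\frac1{L+1}.
\]
Thus $\theta_v=1$ for $v>m$, and $\theta_v\le1/n$ on $I_1$.

A \emph{route} is generated from $G$ and the following independent data: two uniform endpoints; for each vertex $v$, a bit that makes it \emph{available} with probability $\theta_v$; and for each pair of vertices, a bit that makes it \emph{closed} with probability $\eta$, and \emph{open} otherwise.

Paths are regarded as sequences of distinct vertices. A path of $G$ is \emph{usable} if all its vertices are available and all its consecutive pairs are open. Its \emph{cost} is
\[
\|\pi\|=\sum_{v\in\pi}(n^2+v).
\]
A path with fewer edges is always cheaper, and among paths of equal length the cost favours hubs. The route is the cheapest usable path between the endpoints, with ties broken by a fixed order. It does not exist if there is no usable path with at most $L$ edges between them.

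Take two independent copies of the data. They give route $1$, denoted $\gamma$, and route $2$, denoted $\gamma'$, which has endpoints $u',w'$. A \emph{state} consists of $G$ and both copies of the data. Let $\CC$ be the event that both routes exist and have a common vertex.

\begin{proposition}[Collision probability]\label{prop:collision}
Unconditionally, $\Pv(\CC)\le C\kappa^2L^9/h$.
\end{proposition}

\subsection{Diverting the second route}
By Lemma \ref{lem:strong}, we may assume that each of $I_1,\dots,I_J$ has at least $h/2$ strong vertices. The probability that $u'$ or $w'$ lies on $\gamma$ is at most $2(L+1)/n$. The probability that some vertex of $I_1$ is available for both routes is at most $1/n$. Both bounds are within the claimed one, so we discard these events.

On the rest of $\CC$, let $v_1$ and $v_2$ be the first and last vertices of $\gamma'$ that lie on $\gamma$. They are interior vertices of $\gamma'$. Let $\CC^*$ be the part of this event where $v_1\le v_2$. The part where $v_2<v_1$ is treated by the same argument with $\gamma'$ read backwards.

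We need two kinds of kernels on states.

The kernel $R_{y,v}$ is defined when $v$ is available for route $2$, and it changes only the data of route $2$. It makes $y$ available, resamples the availability of $v$, and resamples the bits of all pairs containing $y$. It is $(\theta_v/\theta_y)$-bounded.

The kernel $\bar M_{x,v,y}$ first applies $M_{x,v,y}$ to the graph. It then closes $xy$ for route $1$. If another pair has become adjacent, it closes that pair for both routes. Given the old and the new graph, it sets at most three specified bits to `closed'. It is therefore $\kappa\eta^{-3}$-bounded.

Fix a state in $\CC^*$, and let $v_1\in I_{j+1}$, where $j\ge1$. Call $y$ a \emph{substitute} if it is a strong vertex of $I_j$ that lies on neither route. There are at least $h/2-2(L+1)\ge h/4$ substitutes. Each satisfies
\[
y<v_1\le v_2,\qquad\theta_{v_1}/\theta_y=2 .
\]

Fix a substitute $y$, and let $z$ be the successor of $v_1$ on $\gamma'$. If $z\sim y$, we are in \emph{Case A}, and we redefine $v_2$ to be $v_1$. Otherwise we are in \emph{Case B}, and we keep $v_2$.

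Let $x$ be the predecessor of $v_1$ on $\gamma'$, and let $x'$ be the successor of $v_2$. Let $\pi$ be the part of $\gamma'$ from $u'$ to $x$, and $\pi'$ the part from $x'$ to $w'$. Then $x\notin\gamma$. In Case B also $x'\notin\gamma$, while in Case A we have $x'=z\sim y$. Since $y<v_1$,
\begin{equation}\label{eq:cheaper}
\|\pi\|+\|y\|+\|\pi'\|<\|\gamma'\|.
\end{equation}

Call a path from $u'$ to $y$ \emph{short} if it is currently usable for route $2$ and costs at most $\|\pi\|+\|y\|$. Call a path from $y$ to $w'$ short if it is currently usable for route $2$ and costs at most $\|y\|+\|\pi'\|$. We modify the state in three steps.

\smallskip
\emph{Step 0.} Apply $R_{y,v_1}$, conditioned on the pairs $xy$ and $x'y$ being open. The conditioning event has probability $(1-\eta)^2\ge1/4$.

\smallskip
\emph{Step 1.} If there is a short path from $y$ to $w'$, do nothing. Otherwise $x'\not\sim y$, so we are in Case B. Apply $\bar M_{x',v_2,y}$, conditioned on the survival of the first adjacency of $\pi'$, if there is one. Afterwards $(y,\pi')$ is short.

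In either case, fix a short path $\pi''$ from $y$ to $w'$. In Case A we take $\pi''=(y,\pi')$.

\smallskip
\emph{Step 2.} If there is a short path from $u'$ to $y$, do nothing. Otherwise $x\not\sim y$. We still have $x\sim v_1$, by Lemma \ref{lem:move}(ii). Apply $\bar M_{x,v_1,y}$, conditioned on the survival of the first adjacency of $\pi''$ and of the last adjacency of $\pi$, if there is one.

\begin{lemma}[Effect of the diversion]\label{lem:divert}
The conditioning events in Steps 1 and 2 have probability at least $1/2$. In the final state, route $1$ is still $\gamma$, and route $2$ exists and contains $y$. If a move was made in Step 1, then $x'$ is the successor of $y$ on the new route $2$. If a move was made in Step 2, then $x$ is its predecessor.
\end{lemma}

\begin{proof}
\emph{The conditioning.} For Step 1, Lemma \ref{lem:move}(iii) applies directly. For Step 2 we exclude the two exceptions. In (CM), $d_{v_1}\ge2$, because $v_1$ is an interior vertex of $\gamma'$.

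Consider (U). In Case A, the second vertex of $\pi''$ is $z\in\Gamma(v_1)$. In Case B, we find a vertex other than $x$ in $\Gamma(v_1)\setminus\Gamma[y]$ at the start of Step 2. If $v_1\ne v_2$, or if no move was made in Step 1, then $z$ is such a vertex. Otherwise Step 1 replaced $x'v_1,yb$ by $x'y,v_1b$ for some $b$ that was not adjacent to $v_1$. Then $b\ne x$, and $b$ is such a vertex.

\emph{Route 1.} Every newly adjacent pair is closed for route $1$. Every lost adjacency contains $y$, $x$ or, in Case B, $x'$. None of these vertices lies on $\gamma$. So the set of usable paths for route $1$ can only shrink, and it still contains $\gamma$. Hence route $1$ is unchanged.

\emph{Route 2.} After Step 0, the only pairs that become both adjacent and open for route $2$ are $x'y$ in Step 1 and $xy$ in Step 2. Step 0 creates no usable path that avoids $y$. Consequently, at all times,
\begin{equation}\label{eq:old}
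\text{a path that avoids $y$ and is usable for route $2$ was usable in the original state.}
\end{equation}
It follows that a short path from $y$ to $w'$ never contains $x$. Indeed, its part from $x$ onwards would be originally usable and cheaper than $\pi'$. Together with $\pi$ it would give an originally usable path from $u'$ to $w'$ that is cheaper than $\gamma'$.

The path $\pi$ avoids $x'$ and $y$, so Step 1 does not affect it. The path $\pi''$ avoids $x$, and $\pi$ avoids $y$. By Lemma \ref{lem:move}(ii) and the conditioning, both survive Step 2. In the final state there are therefore short paths from $u'$ to $y$ and from $y$ to $w'$. By \eqref{eq:cheaper}, some usable path from $u'$ to $w'$ is strictly cheaper than $\gamma'$. So route $2$ exists, and by \eqref{eq:old} it contains $y$.

By minimality, the two parts into which $y$ splits the new route are both short. Suppose that a move was made in Step 2. If the first part did not end with $xy$, it would have been short before Step 2, a contradiction. Suppose that a move was made in Step 1. The second part avoids $x$. If it did not start with $yx'$, it would have been short before Step 1, again a contradiction.
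\end{proof}

\subsection{Counting the diversions}

\begin{proof}[Proof of Proposition \ref{prop:collision}]
Give each run of the procedure the \emph{label} $\lambda=(y,v_1,v_2,\bar x,\bar x')$. Here $\bar x=x$ if a move was made in Step 2, and $\bar x=*$ otherwise. Define $\bar x'$ in the same way from Step 1.

For a fixed label $\lambda$, let $Q_\lambda(\xi,\xi')$ be the probability that the procedure, started from $\xi\in\CC^*$ with the substitute $y$, produces the label $\lambda$ and ends in $\xi'$. It is zero if $y$ is not a substitute for $\xi$. Removing the three conditionings costs a factor of at most $4\cdot2\cdot2$. Hence, entry by entry,
\[
Q_\lambda\le16\,R_{y,v_1}\,\bar M_{\bar x',v_2,y}\,\bar M_{\bar x,v_1,y},
\]
where a kernel with the index $*$ is the identity. The kernels on the right depend only on $\lambda$. Thus $Q_\lambda$ is $32\kappa^2\eta^{-6}$-bounded.

Let $F_\lambda$ be the event that route $1$ contains $v_1$ and $v_2$, that route $2$ contains $y$, and that $\bar x$ and $\bar x'$ are the predecessor and successor of $y$ on route $2$ whenever they differ from $*$. By Lemma \ref{lem:divert}, $Q_\lambda$ takes values in $F_\lambda$. Each state belongs to $F_\lambda$ for at most $4(L+1)^3$ labels. Since each state in $\CC^*$ has at least $h/4$ substitutes,
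\[
\frac h4\,\Pv(\CC^*)\le\sum_\lambda\sum_{\xi,\xi'}\Pv(\xi)Q_\lambda(\xi,\xi')
\le32\kappa^2\eta^{-6}\sum_\lambda\Pv(F_\lambda)\le128\,\kappa^2(L+1)^9 .
\]
Adding the symmetric case and the discarded events proves the proposition.
\end{proof}

\section{Optimality of the hub attack}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on $G$, and let $S$ be any set of at most $s$ vertices. Let $p(S)$ be the probability that a route exists and meets $S$.

Take a pair $(u,w)$ counted by $\rho_{m,L}(S)$, and a shortest path between $u$ and $w$ in $G-[m]$. All its vertices are always available, so it is usable with probability at least $(1-\eta)^L\ge1/e$. When it is usable, the route from $u$ to $w$ exists and has at most $\dist_{G-[m]}(u,w)<\dist_{G-S}(u,w)$ edges. The route must then meet $S$. Therefore $\rho_{m,L}(S)\le e\,p(S)$.

For $v\in S$, let $p_v$ be the probability that $v$ is the first vertex of $S$ on the route. The two routes are independent given $G$, so the Cauchy--Schwarz inequality gives
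\[
p(S)^2=\Bigl(\sum_{v\in S}p_v\Bigr)^2\le s\sum_{v\in S}p_v^2\le s\,\Pv(\CC\mid G).
\]
The last bound does not depend on $S$. Take the maximum over $S$, then take expectations, and apply Proposition \ref{prop:collision}. Since $\kappa\le C\log n$ and $h\ge cm/\log n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Choose $t_0$ with $m_*^{t_0}=(\log n)^{13}$. The assumptions give $Lt_0\to0$, and $L\le\log n$ for large $n$. For $t\le1-t_0$, put $m=m(t)$ and $m'=m(t+t_0)$. A pair counted by $\rho_m(S)$ has at least one of the following properties:
\begin{enumerate}
\item it is counted by $\rho_{m',L}(S)$;
\item $\dist_{G-[m']}(u,w)>L$;
\item $\dist_{G-[m]}(u,w)<\dist_{G-[m']}(u,w)\le L$.
\end{enumerate}
By Theorem \ref{thm:main}, the first contributes $O((\log n)^{-1/2})$ to $\Ev[\max_{|S|\le m}\rho_m(S)]$. The second contributes $o(1)$, since $m'\le m_*$. The third contributes at most $g(t+t_0)-g(t)$, where
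\[
g(t)=\Ev\bigl[\min\{\dist_{G-[m(t)]}(u,w),L\}\bigr].
\]
As $0\le g\le L$, the integral of this difference over $[0,1-t_0]$ is at most $Lt_0\to0$. The remaining values of $t$ contribute at most $t_0$.
\end{proof}

\section{Distances in power-law graphs after an attack}\label{s:power}

In this section we consider (CM) under Assumption \ref{ass}, and we write $\alpha=\tau-2\in(0,1)$. Thus $a=1+\alpha$ for vertex attacks and $a=2\alpha$ for edge attacks. Dyadic summation gives $3n\le\ell\le Cn$ and, for $x\ge1$,
\begin{equation}\label{eq:moments}
\sum_{d_v>x}d_v\le Cnx^{-\alpha},\qquad
\sum_{d_v\le x}d_v^2\le Cnx^{1-\alpha},\qquad
\sum_{d_v\le x}d_v^{1+\alpha}\le Cn\log(2x).
\end{equation}

\subsection{Short paths that survive every attack}
Let
\[
k=\min\{K^{1/a}/\log K,\ n^\beta,\ n^{1/4}\}.
\]
Then $k\to\infty$. A vertex attack of size at most $n/K$ deletes $o(nk^{-1-\alpha})$ vertices, and an edge attack deletes $o(nk^{-2\alpha})$ edges. We write $H$ for a graph left by such an attack. Each `whp' statement below holds for all $H$ simultaneously.

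Let $e(U,U')$ be the number of edges of $G$ between disjoint sets $U,U'$ with volumes $\sigma,\sigma'$. Then
\begin{equation}\label{eq:edges}
\Pv\bigl(e(U,U')\le\sigma\sigma'/(8\ell)\bigr)\le\exp\bigl(-\sigma\sigma'/(32\ell)\bigr).
\end{equation}
To see this, pair the half-edges of $U$ one at a time. This takes at least $\sigma/2$ steps. Until $\sigma'/2$ edges to $U'$ have been formed, each step forms one with probability at least $\sigma'/(2\ell)$. Chernoff's bound now gives \eqref{eq:edges}.

Fix $A>1$ with $c_2A^{1-\tau}\le c_1/2$, and let $D$ be a large constant. Put $x_0=k$ and $x_{i+1}=Dx_i^\alpha$. Let $T$ be the first index with $x_T\le(AD)^{1/(1-\alpha)}$. Then
\[
T=\frac{\log\log k}{|\log\alpha|}+O(1),
\]
and $x_{i+1}<x_i/A$ for $i<T$. The \emph{shells}
\[
W_i=\{v:x_i\le d_v<Ax_i\},\qquad0\le i\le T,
\]
are disjoint. They satisfy $|W_i|\asymp nx_i^{-1-\alpha}$, with constants that do not depend on $D$.

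\begin{lemma}[Descending from the top shell]\label{lem:descend}
For every $\ve>0$ there is $C_\ve$ such that the following holds whp. If $U\subseteq W_0$ and $|U|\ge|W_0|/2$, then all but $\ve n$ vertices are within $H$-distance $T+C_\ve$ of $U$.
\end{lemma}

\begin{proof}
Let $i<T$, and consider subsets of $W_i$ and $W_{i+1}$ that contain at least a quarter of their shells. Their volumes satisfy
\[
\sigma\sigma'/\ell\ge cn(x_ix_{i+1})^{-\alpha}=cDnx_{i+1}^{-1-\alpha}.
\]
There are at most $\exp(Cnx_{i+1}^{-1-\alpha})$ such pairs of subsets. For large $D$, \eqref{eq:edges} and a union bound show that whp, for all $i$, each such pair is joined by at least $cnk^{-2\alpha}$ edges.

An attack deletes either $o(|W_i|)$ vertices or $o(nk^{-2\alpha})$ edges. So any half of $W_i$ and any half of $W_{i+1}$ are joined by an edge of $H$. By induction, more than half of $W_T$ is within distance $T$ of $U$. This is at least $cn$ vertices.

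It remains to prove the following for each fixed $\ve>0$: whp, every set of between $\ve n$ and $(1-\ve)n$ vertices has at least $c_\ve n$ outside neighbours in $H$. This is a standard first-moment estimate. Let $\mathsf h$ be the binary entropy function. The set or its complement has volume $\sigma\ell$ with $c\ve\le\sigma\le1/2$. All degrees are at least $3$, so at most $\exp(\ell\,\mathsf h(\sigma)/3)$ sets have this volume.

An even number $j$ of given half-edges are paired among themselves with probability $\binom{\ell/2}{j/2}/\binom\ell j\le\binom\ell j^{-1/2}$. Hence at most $\zeta\ell$ edges leave a given set of volume $\sigma\ell$ with probability at most
\[
\exp\bigl(\ell\,\mathsf h(\zeta)-\ell\,\mathsf h(\sigma-\zeta)/2+O(\log\ell)\bigr).
\]
For small $\zeta=\zeta(\ve)$, a union bound shows that whp at least $\zeta\ell$ edges leave each of our sets. By \eqref{eq:moments}, an attack destroys $o(n)$ edges. Again by \eqref{eq:moments}, the $\zeta\ell/2$ or more surviving edges reach at least $c_\ve n$ distinct outside vertices.
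\end{proof}

Write $N=|W_0|\asymp nk^{-1-\alpha}$ and $\Delta=k^{1-\alpha}$. Note that $N\Delta\asymp nk^{-2\alpha}$.

\begin{lemma}[Crossing the top shell]\label{lem:cross}
There is $c>0$ such that the following holds whp. There is a set $W^*\subseteq W_0$, depending on $H$, with $|W^*|\ge N/2$, such that every $v\in W^*$ is within $H$-distance $\log n/\log(c\Delta)+2$ of at least half of $W_0$.
\end{lemma}

\begin{proof}
Since $\Delta\to\infty$, we may combine \eqref{eq:edges} with a union bound over $4^N$ pairs of subsets. For each fixed $\zeta>0$, whp,
\begin{equation}\label{eq:dense}
\text{disjoint subsets of $W_0$ of size at least $\zeta N$ are joined by at least $c\zeta^2N\Delta$ edges of $H$.}
\end{equation}
Here $c$ does not depend on $\zeta$, and we used that the attack deletes $o(N)$ vertices or $o(N\Delta)$ edges.

Fix a small $\lambda>0$. Repeatedly discard from $W_0$ a vertex that has fewer than $\lambda\Delta$ edges of $H$ to the other remaining vertices. If $\lceil N/4\rceil$ vertices were discarded, they would be joined to the rest by fewer than $\lambda\Delta\lceil N/4\rceil$ edges. For small $\lambda$ this contradicts \eqref{eq:dense}. So the process stops at a set $W^*$ with $|W^*|\ge N/2$.

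We claim that, for small $\zeta=\zeta(\lambda)$, whp every $U\subseteq W^*$ with $1\le j=|U|\le\zeta N$ has a closed neighbourhood in $H[W^*]$ of size greater than
\[
j'=\lfloor\min\{\lambda\Delta j/8,\ \zeta N\}\rfloor\ge j .
\]
Otherwise there are sets $U\subseteq U'\subseteq W_0$, with $|U'|=j'$, such that at least $t=\lceil\lambda\Delta j/2\rceil\ge4j'$ edges of $G$ have one end in $U$ and the other in $U'$. Since $t=o(\ell)$, for given $U$ and $U'$ this has probability at most
\[
\binom{\lfloor Akj\rfloor}{t}\Bigl(\frac{2Akj'}{\ell}\Bigr)^t\le\Bigl(\frac{Cj'}{\lambda N}\Bigr)^t .
\]
There are at most $(2eN/j')^{j'}$ choices of $(U,U')$. For small $\zeta$, the product of the two bounds is at most $(j'/N)^{2j'}\le(j/N)^{2j}$. The sum over $j\le\zeta N$ tends to zero, which proves the claim.

The ball around any $v\in W^*$ therefore contains at least $\zeta N$ vertices of $W_0$ once its radius is $\lceil\log n/\log(\lambda\Delta/8)\rceil$. By \eqref{eq:dense}, one further step reaches all but $\zeta N$ vertices of $W_0$.
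\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(a)]
Apply Lemma \ref{lem:descend} to $W^*$. All but $\ve n/2$ vertices $u$ are within distance $T+C_\ve$ of some $v\in W^*$. Now apply Lemma \ref{lem:descend} to the half of $W_0$ that Lemma \ref{lem:cross} provides for $v$. For each such $u$, all but $\ve n/2$ vertices $w$ satisfy
\[
\dist_H(u,w)\le\frac{2\log\log k}{|\log\alpha|}+\frac{\log n}{(1-\alpha)\log k-C}+C_\ve .
\]
If $k=K^{1/a}/\log K$, the right-hand side is $\Lambda_n+O(r_n)$. Otherwise $\log k\asymp\log K\asymp\log n$, and it is $\Lambda_n+O(1)$.
\end{proof}

\subsection{Attacks that attain the bound}

\begin{lemma}[Bounded degree products]\label{lem:lower}
Let $k\to\infty$ with $\log k=O(\log n)$. Let $H$ consist of the edges $xy$ of $G$ with $d_xd_y\le k^2$, and let $u,w$ be independent uniform vertices. For every $\ve>0$ there is $C_\ve$ such that, for large $n$, with probability at least $1-\ve$,
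\[
\dist_H(u,w)\ge\frac{2\log\log k}{|\log\alpha|}+\frac{\log n}{(1-\alpha)\log k+\log\log k}-C_\ve .
\]
\end{lemma}

\begin{proof}
Let $V_i$ be the volume of the ball of radius $i$ around $u$ in $G$. Condition on the pairings that determine this ball, and suppose that $V_i\le n^{1/4}$. Each unpaired half-edge of the ball is paired to a given new vertex $v$ with probability at most $2d_v/\ell$. By \eqref{eq:moments}, the conditional probability that $V_{i+1}-V_i>x$ is at most
\[
V_i\sum_v\frac{2d_v}{\ell}\min\{1,d_v/x\}\le CV_ix^{-\alpha}.
\]

Put $y_0=B$ and $y_{i+1}=2(2^iBy_i)^{1/\alpha}$, where $B$ is a large constant. Then $\log y_i\le C_B\alpha^{-i}$. So there is $T'=\log\log k/|\log\alpha|-O_B(1)$ with $y_{T'}\le\min\{k,n^{1/4}\}$. The probability that $V_i>y_i$ for some $i\le T'$ is at most $\sum_{i\ge0}C2^{-i}/B$. The same holds for $w$.

The probability that both balls of radius $T'$ have volume at most $y_{T'}$ and intersect is $O(n^{-1/2})$. We therefore condition on two disjoint balls of volume at most $k$ each, and on the at most $2n^{1/4}$ pairings that determine them.

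A path of $H$ from $u$ to $w$ contains a subpath from one ball to the other whose interior vertices lie outside both. If there are $j$ such interior vertices, the whole path has length greater than $2T'+j$. For $j\le\log n$, the expected number of these subpaths is at most
\[
\frac{2k^2}{\ell}\sum_{v_1,\dots,v_j}\ \prod_{i=1}^j\frac{2d_{v_i}^2}{\ell},
\]
where the sum is restricted to $d_{v_i}\le k^2$ and $d_{v_i}d_{v_{i+1}}\le k^2$. By \eqref{eq:moments},
\[
\sum_{d_xd_y\le k^2}d_x^2d_y^2\le Cn\sum_{d_x\le k^2}d_x^2\,(k^2/d_x)^{1-\alpha}\le Cn^2k^{2(1-\alpha)}\log k .
\]
Group the interior vertices in consecutive pairs, and bound a leftover vertex by \eqref{eq:moments}. For large $n$, the expected number of subpaths is at most $k^2\mu^{j+1}/n$, where $\mu=k^{1-\alpha}\log k$. For a large constant $C'$, the sum of this bound over $0\le j\le\log n/\log\mu-C'$ tends to zero. Taking $B$ large proves the lemma.
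\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(b)]
The hub attack of size $\lfloor n/K\rfloor$ leaves only vertices with $d_v\le k:=CK^{1/(1+\alpha)}$. All surviving edges then satisfy $d_xd_y\le k^2$.

For the edge attack, define $k$ by $k^{2\alpha}=K(\log K)^2$. By \eqref{eq:moments}, the expected number of edges with $d_xd_y>k^2$ is at most
\[
\frac2\ell\sum_{d_xd_y>k^2}d_xd_y\le C\sum_xd_x\min\{1,(d_x/k^2)^\alpha\}\le Cnk^{-2\alpha}\log k=o(n/K).
\]
So whp the attack deletes all of these edges.

In both cases $\log k=(\log K)/a+O(\log\log K)$, and the bound of Lemma \ref{lem:lower} is at least $\Lambda_n-C_\ve r_n$. Apply that lemma with $\ve^2/4$ in place of $\ve$. Markov's inequality for the fraction of exceptional pairs completes the proof.
\end{proof}

\end{document}
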